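\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Result}{Main Result}
\newtheorem{Prop}{Main Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\VS}{\mathcal{VS}}
\newcommand{\I}{\mathcal{I}}
\numberwithin{equation}{section}

\begin{document}

\title{A threshold argument for Hamilton-Jacobi equations with decreasing dependence on unknown functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H(x,u,p)$ be a Hamiltonian on a closed manifold, of Tonelli type in $p$ and strictly decreasing in $u$. We give a short proof of the theorems of K.~Wang, L.~Wang and J.~Yan on the viscosity solutions of
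\[
H(x,u,Du)=0\qquad\text{and}\qquad w_t+H(x,w,w_x)=0 .
\]
The proof rests on one function, the infimum of all initial data whose evolution stays bounded from below. It uses neither the forward semigroup nor Aubry-Mather theory. Two convergence assertions in the arXiv text of those theorems are false as stated. We give an explicit counterexample and prove corrected versions. All other assertions are proved in full.

\medskip
\noindent\textbf{Keywords.} Hamilton-Jacobi equations, viscosity solutions, weak KAM theory, Herglotz' variational principle
\end{abstract}

\section{Introduction}

\subsection{Main results}

The classical uniqueness theory for viscosity solutions \cite{CL} of $H(x,u,Du)=0$ requires $H$ to increase with $u$. When $H$ decreases with $u$, there may be many solutions, and all of them are unstable under the evolution. Wang, Wang and Yan \cite{WWY3} described this situation by means of the Aubry-Mather theory of contact Hamiltonian systems. The purpose of this paper is to obtain their description from an elementary order argument.

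Throughout, $M$ is a smooth, closed, connected Riemannian manifold, and $H=H(x,u,p)$ is a $C^3$ function on $T^*M\times\R$ with the following properties.
\begin{itemize}
\item[\textbf{(H1)}] {\it Strict convexity}: $\partial^2H/\partial p^2$ is everywhere positive definite.
\item[\textbf{(H2)}] {\it Superlinearity}: each function $p\mapsto H(x,u,p)$ is superlinear.
\item[\textbf{(H3)}] {\it Moderate decreasing}: $-\lambda\le \partial H/\partial u<0$ for some constant $\lambda>0$.
\end{itemize}
We write $\VS$ for the set of viscosity solutions of
\begin{equation}\label{hjd}\tag{HJ$_D$}
H(x,u,Du)=0,\quad x\in M.
\end{equation}
For $a\in\R$, the critical value $c(H^a)$ is the only constant $k$ such that $H(x,a,Dg)=k$ has a viscosity solution $g$; such a $g$ is Lipschitz \cite{Fa}. The remaining hypothesis is
\begin{itemize}
\item[\textbf{(A)}] {\it Admissibility}: $c(H^a)=0$ for some $a\in\R$.
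\end{itemize}
We shall prove that under (A) equation \eqref{hjd} has exactly one forward weak KAM solution $u_+$. For $v\in\VS$ we then set
\[
\I_v:=\{x\in M\ |\ v(x)=u_+(x)\}.
\]
Forward weak KAM solutions and the action function $h$ are recalled in Subsection 2.2. Our $H$, $h$, $u_\pm$ are the $\bar H$, $\bar h$, $\bar u_\pm$ of \cite{WWY3}. All references to \cite{WWY3} concern its arXiv text, whose item numbers we keep.

\begin{Result}[\bf Structure of $\VS$]\label{R1}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] {\bf Existence}. $\VS$ is non-empty exactly when (A) holds.
\end{itemize}
Assume (A) as well.
\begin{itemize}
\item[(2)] {\bf Compactness}. $\VS$ is bounded in $W^{1,\infty}(M)$ and compact in $C(M,\R)$.
\item[(3)] {\bf Minimal and maximal elements}. For the pointwise order, $\VS$ has a least element $u_-$ and at least one maximal element.
\item[(4)] {\bf Representation formula}. For $v\in\VS$, the set $\I_v$ is non-empty and compact, and
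\[
v(x)=\min_{\xi\in\I_v}m(\xi,x),\qquad m(\xi,x):=\liminf_{y\to\xi}\,\inf_{\tau>0}h_{y,v(y)}(x,\tau).
\]
The function $h$ is locally Lipschitz and depends only on $H$.
\item[(5)] {\bf Regularity}. Every $v\in\VS$ is $C^{1,1}$ on $\I_v$: it is differentiable at each point of $\I_v$, and $Dv$ is Lipschitz on $\I_v$.
\item[(6)] {\bf Comparison}. Let $v',v''\in\VS$, and let $\mathcal O$ be a neighborhood of $\I_{v'}$.
\begin{itemize}
\item[(i)] If $v'\le v''$ on $M$, then $\emptyset\ne\I_{v''}\subset\I_{v'}\subset\I_{u_-}$.
\item[(ii)] If $v''\le v'$ on $\mathcal O$, then $v''\le v'$ on $M$.
\item[(iii)] If $\I_{v''}=\I_{v'}$ and $v''=v'$ on $\mathcal O$, then $v''=v'$ on $M$.
\end{itemize}
\end{itemize}
\end{Result}

The second result concerns the Cauchy problem
\begin{equation}\label{hjc}\tag{HJ$_C$}
\begin{cases}
w_t+H(x,w,w_x)=0,& (x,t)\in M\times(0,+\infty),\\
w(x,0)=\varphi(x),& x\in M.
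\end{cases}
\end{equation}

\begin{Result}[\bf Long time behavior]\label{R2}
Assume (H1)--(H3) and (A). Let $w$ be the viscosity solution of \eqref{hjc} with $\varphi\in C(M,\R)$. Limits are taken as $t\to+\infty$.
\begin{itemize}
\item[(1)] {\bf Uniform boundedness}.
\begin{itemize}
\item[(1-1)] $w$ is bounded exactly when
\[
\text{(a)}\ \ \varphi\ge u_+\text{ on }M,\qquad\text{(b)}\ \ \varphi=u_+\text{ at some point}.
\]
\item[(1-2)] If $\varphi<u_+$ at some point, then $w(\cdot,t)\to-\infty$ uniformly. If $\varphi>u_+$ at every point, then $w(\cdot,t)\to+\infty$ uniformly.
\item[(1-3)] Under (a) and (b), $|w|\le K$ on $M\times[1,+\infty)$, where $K$ does not depend on $\varphi$.
\end{itemize}
\item[(2)] {\bf Sufficient conditions for convergence}.
\begin{itemize}
\item[(2-1)] If $u_+\le\varphi\le u_-$, then $w(\cdot,t)\to u_-$ uniformly.
\item[(2-2)$'$] If $\VS=\{v^*\}$ and $\varphi$ satisfies (a) and (b), then $\liminf w(\cdot,t)=v^*$.
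\item[(2-3)$'$] If $v^*$ is a maximal element of $\VS$, and $\varphi\ge v^*$ satisfies (a) and (b), then $\liminf w(\cdot,t)=v^*$.
\end{itemize}
In the last two items, $w(\cdot,t)\to v^*$ uniformly if, in addition, $\varphi=u_+$ on all of $\I_{v^*}$.
\end{itemize}
\end{Result}

\begin{remark}\rm
The two primed items are the only places where we obtain less than \cite{WWY3} states. Items (2-2) and (2-3) there assert convergence without the additional condition, and the next example shows that this is false. Their proof in \cite[Subsection 4.2]{WWY3} exchanges an infimum in time with a supremum over $M$, by means of a time that depends on the point of $M$. The failure of convergence is not our discovery: Wang, Yan and Zhao \cite{WYZ} constructed time-periodic solutions for a whole class of equations on the circle. Our example is an explicit member of that class.
\end{remark}

\begin{example}\label{ex}
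On $M=\R/\mathbb Z$, let $H=-u+p+\frac12p^2$. Then $\VS=\{0\}$ and $u_+=0$. The datum $\varphi(x)=\frac12\operatorname{dist}(x,\mathbb Z)^2$ satisfies (a) and (b), but $w(x,t)=\varphi(x-t)$ does not converge.
\end{example}

Several later works extend parts of \cite{WWY3}. Ni, Wang and Yan \cite{NWY} prove an existence criterion and Item (6) of Main Result \ref{R1} for continuous, convex, coercive Hamiltonians. Ni and Wang \cite{NW1} study long time behavior when $\partial H/\partial u$ changes sign. Both papers work with the backward and forward semigroups together. Ishii, Wang, Wang and Yan \cite{IWWY} develop a PDE theory of semicontinuous solutions. That the lower limit of a bounded evolution is a stationary solution is known from these works; see also \cite{NW2} for extremal solutions as limits of action functions.

\subsection{Strategy of the proofs of main results}

The proof in \cite{WWY3} passes to the increasing Hamiltonian $H(x,-u,-p)$. It then draws on \cite{SWY,WWY2} for the long time convergence of that problem, its conjugate pair of weak KAM solutions, the $\omega$-limit sets of calibrated orbits, and the $C^{1,1}$ property. We use none of these results. Besides the classical facts on $c(H^a)$ above, we quote only the finite time variational principle and the comparison principle (Propositions \ref{vp} and \ref{cp}). Both are insensitive to the sign of $\partial H/\partial u$. The local Lipschitz continuity of $h$, mentioned in Item (4), belongs to this background, here as in \cite{WWY3}.

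Write $T_t\varphi=w(\cdot,t)$, and call $\{T_t\varphi\}_{t\ge0}$ the orbit of $\varphi$. The idea is to \emph{define}
\begin{equation}\label{def}
u_+(x):=\inf\{\varphi(x)\ |\ \text{the orbit of }\varphi\text{ is bounded from below}\}.
\end{equation}
An orbit that starts below $u_+$ at some point is then unbounded from below by definition. An orbit that touches $u_+$ from above can never detach from it, since otherwise its initial datum could be lowered. These two observations lead to the following statement.

\begin{Prop}[\bf Threshold]\label{P1}
Assume (A). The function \eqref{def} is Lipschitz, and $T_tu_+\ge u_+$ for all $t\ge0$. Let $\varphi\in C(M,\R)$ and $\mu:=\min_M(\varphi-u_+)$.
\begin{itemize}
\item[(1)] If $\mu<0$, then $T_t\varphi\to-\infty$ uniformly.
\item[(2)] If $\mu>0$, then $T_t\varphi\to+\infty$ uniformly.
\item[(3)] If $\mu=0$, then $\min_M(T_t\varphi-u_+)=0$ for all $t\ge0$. Moreover $|T_t\varphi|\le K$ for $t\ge1$, with $K$ independent of $\varphi$.
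\end{itemize}
\end{Prop}

The weak KAM information is a consequence of the threshold property.

\begin{Prop}[\bf Identification]\label{P2}
Assume (A). The function \eqref{def} is the unique forward weak KAM solution of \eqref{hjd}.
\end{Prop}

\begin{Prop}[\bf Localization]\label{P3}
Assume (A), and let $v\in\VS$, $x\in M$. There are points $y_n\to\xi\in\I_v$ and times $t_n>0$ such that $v(x)=h_{y_n,v(y_n)}(x,t_n)$.
\end{Prop}

Taking an extremal envelope is in the spirit of Perron's method \cite{Is}. The argument for Main Proposition \ref{P3} appears in \cite{WYZ}, where it relies on \cite{WWY3}. The passage from two-sided quadratic bounds to $C^{1,1}$ regularity is Fathi's \cite{Fa}. What we have not seen elsewhere is the definition \eqref{def} and the derivation of Main Propositions \ref{P1} and \ref{P2} from it.

Section 2 collects the finite time facts. Section 3 proves the three Main Propositions and Main Result \ref{R1}. Section 4 proves Main Result \ref{R2} and verifies Example \ref{ex}.

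\section{Preliminaries}

\subsection{Settings}

We denote the Riemannian distance by $d$. Inequalities between functions, strict or not, are meant at every point. The Lagrangian
\[
L(x,u,\dot x):=\max_{p\in T^*_xM}\{\langle\dot x,p\rangle-H(x,u,p)\}
\]
is $C^2$ and satisfies $0<\partial L/\partial u\le\lambda$. It is superlinear in $\dot x$, uniformly for $(x,u)$ in compact sets.

All curves are Lipschitz. Along a curve $\gm:[0,t]\to M$, $t>0$, consider the scalar equation
\begin{equation}\label{ode}
\dot z(s)=L(\gm(s),z(s),\dot\gm(s)).
\end{equation}
Its right side is $\lambda$-Lipschitz in $z$, so a value at any one time determines a solution on the whole interval. Let $Z_\gm(a)$ be the final value of the solution with initial value $a$. Concatenating curves composes the maps $Z_\gm$. A positive difference $e$ of two solutions satisfies $0<\dot e\le\lambda e$ almost everywhere. Hence
\begin{equation}\label{exp}
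\delta<Z_\gm(a+\delta)-Z_\gm(a)\le e^{\lambda t}\delta\qquad(a\in\R,\ \delta>0).
\end{equation}

\subsection{Notions and notations}

The implicit action function $h$ was introduced in \cite{WWY}. Items (ii) and (iii) below are from \cite{WWY1}. Item (i) expresses $h$ by Herglotz' variational principle; see \cite[Section 4]{CCWY} and \cite{CCJWY}.

\begin{proposition}\label{vp}\
\begin{itemize}
\item[(i)] For $x,y\in M$, $a\in\R$ and $t>0$,
\[
h_{y,a}(x,t)=\min\{Z_\gm(a)\ |\ \gm:[0,t]\to M,\ \gm(0)=y,\ \gm(t)=x\},
\]
and every minimizing curve is $C^1$.
\item[(ii)] $(y,a,x,t)\mapsto h_{y,a}(x,t)$ is locally Lipschitz on $M\times\R\times M\times(0,+\infty)$.
\item[(iii)] For $\varphi\in C(M,\R)$, problem \eqref{hjc} has a unique continuous viscosity solution $w(x,t)=T_t\varphi(x)$. The operators $T_t$ form a semigroup, and for $t>0$,
\begin{equation}\label{T}
T_t\varphi(x)=\min_{y\in M}h_{y,\varphi(y)}(x,t)=\min_{\gm(t)=x}Z_\gm(\varphi(\gm(0))).
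\end{equation}
\end{itemize}
\end{proposition}

In particular, $\VS$ is the set of common fixed points of the $T_t$. We also need the standard comparison principle; see \cite{Ba} or \cite[Section 2]{IWWY}.

\begin{proposition}\label{cp}
Let $G$ be $H$, or $H$ with its argument $u$ frozen at a constant. Let $w_1$ be a continuous viscosity subsolution and $w_2$ a continuous viscosity supersolution of $w_t+G(x,w,w_x)=0$, one of them Lipschitz. If $w_1\le w_2$ at $t=0$, then $w_1\le w_2$ for all $t\ge0$.
\end{proposition}

\begin{definition}[\cite{Fa,WWY2}]
For $u\in C(M,\R)$, write $u\prec L$ if every piecewise $C^1$ curve $\gm:[0,t]\to M$ satisfies
\begin{equation}\label{dom}
u(\gm(t))-u(\gm(0))\le\int_0^tL(\gm,u(\gm),\dot\gm)\,ds.
\end{equation}
Such a function is a forward weak KAM solution of \eqref{hjd} if from each point there starts a $C^1$ curve $\gm:[0,+\infty)\to M$ giving equality in \eqref{dom} for all $t>0$.
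\end{definition}

We call a function $u:M\to\R$ \emph{subinvariant} if
\begin{equation}\label{sub}
u(\gm(t))\le Z_\gm(u(\gm(0)))\quad\text{for all curves }\gm:[0,t]\to M,
\end{equation}
that is, if $u(x)\le h_{y,u(y)}(x,t)$ for all $x,y,t$. A curve giving equality in \eqref{sub} is \emph{$u$-calibrated}. For continuous $u$, subinvariance means $T_tu\ge u$ for all $t$, and the orbit of $u$ is then non-decreasing. By \eqref{T}, every $v\in\VS$ is subinvariant, and each point is the end of a $v$-calibrated curve of any prescribed duration.

\subsection{Some useful propositions}

\begin{proposition}\label{sg}
Let $\varphi,\psi\in C(M,\R)$.
\begin{itemize}
\item[(i)] $T_t$ preserves order, and for $t,\delta>0$,
\begin{equation}\label{Texp}
T_t\varphi+\delta<T_t(\varphi+\delta)\le T_t\varphi+e^{\lambda t}\delta.
\end{equation}
In particular $T_t$ is continuous in the uniform norm.
\item[(ii)] For each $b\in\R$ there is a constant $C_b$ such that $\min\varphi\le b$ implies $T_1\varphi\le\min\varphi+C_b$.
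\item[(iii)] If $T_t\psi\ge\psi$ for all $t$ and $\varphi>\psi$, then $T_t\varphi\to+\infty$ uniformly. If $T_t\psi\le\psi$ for all $t$ and $\varphi<\psi$, then $T_t\varphi\to-\infty$ uniformly.
\item[(iv)] A bounded orbit that is monotone in $t$ converges uniformly to an element of $\VS$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Order is preserved because each $Z_\gm$ is increasing. For \eqref{Texp}, apply \eqref{exp} to curves attaining the minimum in \eqref{T}, first for $\varphi+\delta$ and then for $\varphi$.

(ii) Let $a=\varphi(y)=\min\varphi$. By \eqref{exp},
\[
T_1\varphi(x)\le h_{y,a}(x,1)\le h_{y,b}(x,1)-(b-a).
\]
Take $C_b:=\max_{x,y}h_{y,b}(x,1)-b$.

(iii) Choose $\delta>0$ with $\varphi\ge\psi+\delta$. By \eqref{Texp} and the compactness of $M$, there is $\eta>0$ with $T_1(\psi+\delta)\ge\psi+\delta+\eta$. Induction with \eqref{Texp} gives $T_n\varphi\ge\psi+\delta+n\eta$, and hence $T_t\varphi\ge\psi+n\eta$ for $t\ge n$. For the second assertion, argue in the same way with $\psi-\delta$, using $T_t(f-\delta)<T_tf-\delta$.

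(iv) The functions $T_{t+1}\varphi=\min_yh_{y,T_t\varphi(y)}(\cdot,1)$ are equi-Lipschitz by Proposition \ref{vp}(ii). So their pointwise limit is a uniform limit, and by (i) it is fixed by every $T_s$.
\end{proof}

\begin{proposition}\label{cal}
Let $u$ be a bounded subinvariant function. There are constants $\kappa,R$, depending only on $H$ and on a bound for $|u|$, such that
\begin{itemize}
\item[(i)] $u$ is $\kappa$-Lipschitz and $u\prec L$;
\item[(ii)] every $u$-calibrated curve $\gm$ is $C^1$, the function $u\circ\gm$ solves \eqref{ode}, and $|\dot\gm|\le R$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Join $y$ to $x$ by a shortest geodesic of unit speed. Its duration is at most the diameter of $M$. By Gronwall's inequality, the solution of \eqref{ode} starting at $u(y)$ stays in a fixed bounded interval, so $\dot z\le\kappa$. Now \eqref{sub} gives $u(x)\le u(y)+\kappa\,d(x,y)$.

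Next let $\gm$ be piecewise $C^1$. To the right of any time $s$, the Lipschitz function $u\circ\gm$ lies below the solution of \eqref{ode} with $z(s)=u(\gm(s))$. Therefore $(u\circ\gm)'\le L(\gm,u(\gm),\dot\gm)$ almost everywhere, which gives \eqref{dom}.

(ii) A calibrated curve is a minimizer for $h_{\gm(0),u(\gm(0))}(\gm(t),t)$, so it is $C^1$. The solution $z$ starting at $u(\gm(0))$ satisfies $z\ge u\circ\gm$. A strict inequality at some time would persist up to time $t$, by \eqref{exp} and \eqref{sub}. Hence $z=u\circ\gm$. Finally $L(\gm,u(\gm),\dot\gm)=(u\circ\gm)'\le\kappa|\dot\gm|$, and superlinearity bounds $|\dot\gm|$.
\end{proof}

\begin{proposition}\label{env}
Let $\mathcal F\subset C(M,\R)$ be non-empty and bounded from below by a constant, with $T_t\mathcal F\subset\mathcal F$ for all $t$. Then $u:=\inf_{\varphi\in\mathcal F}\varphi$ is subinvariant and Lipschitz, and $T_tu=\inf_{\varphi\in\mathcal F}T_t\varphi$.
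\end{proposition}

\begin{proof}
The function $u$ is bounded. For $x,y\in M$ and $t>0$, invariance of $\mathcal F$ and continuity of $h$ give
\[
u(x)\le\inf_{\varphi\in\mathcal F}T_t\varphi(x)\le\inf_{\varphi\in\mathcal F}h_{y,\varphi(y)}(x,t)=h_{y,u(y)}(x,t).
\]
So $u$ is subinvariant, hence Lipschitz. Minimizing over $y$ gives $\inf_\varphi T_t\varphi\le T_tu$. The reverse inequality holds because $T_t$ preserves order.
\end{proof}

\section{Proof of Main Result \ref{R1}}

\subsection{Proof of Main Proposition \ref{P1}}

\noindent{\bf Step 1}: There is a constant $\beta$ such that every orbit either stays $\ge\beta$ or tends uniformly to $-\infty$, and the first case occurs.

\medskip
By (A), $H(x,a,Dg)=0$ has a Lipschitz viscosity solution $g$ for some $a$. Adding constants to $g$, we get solutions $\psi_0\le a$ and $\psi_1\ge a$ of the same equation. By (H3), $\psi_0$ is a supersolution and $\psi_1$ a subsolution of \eqref{hjd}. Proposition \ref{cp} yields
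\[
T_t\psi_0\le\psi_0,\qquad T_t\psi_1\ge\psi_1\qquad(t\ge0).
\]
Put $\beta:=\min\{0,\min\psi_0-C_0\}$. If $\min T_s\varphi<\beta$ for some $s$, then $T_{s+1}\varphi<\psi_0$ by Proposition \ref{sg}(ii), and $T_t\varphi\to-\infty$ uniformly by Proposition \ref{sg}(iii). This does not happen for $\varphi=\psi_1$.

\medskip
\noindent{\bf Step 2}: The function $u_+$, and Items (1) and (2).

\medskip
Let $\mathcal B$ be the set of data whose orbit is bounded from below. It is invariant under the $T_t$. By Step 1, it is non-empty and its elements are $\ge\beta$. By Proposition \ref{env}, $u_+=\inf\mathcal B$ is Lipschitz and $T_tu_+\ge u_+$. If $\mu<0$, then $\varphi\notin\mathcal B$ by the definition of $u_+$, so Step 1 gives Item (1). Item (2) is Proposition \ref{sg}(iii) with $\psi=u_+$.

\medskip
\noindent{\bf Step 3}: Item (3).

\medskip
If $\mu=0$, then $T_t\varphi\ge T_tu_+\ge u_+$. Suppose that $T_s\varphi>u_+$ everywhere for some $s$. By continuity of $T_s$, we have $T_s(\varphi-\eps)\ge u_+$ for some $\eps>0$. Then $T_t(\varphi-\eps)\ge u_+$ for all $t\ge s$, contrary to Item (1). So $T_t\varphi$ touches $u_+$ at every time. In particular $\min T_t\varphi\le b:=\max u_+$, and Proposition \ref{sg}(ii) gives
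\[
u_+\le T_{t+1}\varphi\le b+C_b\qquad(t\ge0).
\]
This completes the proof.\qed

\subsection{Proof of Main Proposition \ref{P2}}

We have $u_+\prec L$ by Proposition \ref{cal}(i). Fix $x\in M$ and let $\varphi:=u_++d(\cdot,x)$. By Main Proposition \ref{P1}(3), $T_1\varphi(x')=u_+(x')$ for some $x'$. If $\gm:[0,1]\to M$ attains the minimum in \eqref{T} at $x'$, then
\[
u_+(x')\le Z_\gm\big(u_+(\gm(0))\big)\le Z_\gm\big(\varphi(\gm(0))\big)=u_+(x').
\]
Thus $\gm$ is $u_+$-calibrated. As $Z_\gm$ is strictly increasing, $\varphi(\gm(0))=u_+(\gm(0))$, which means $\gm(0)=x$. Repeat the construction from $x'$, and so on. The concatenation is calibrated on every $[0,n]$. By Proposition \ref{cal}(ii), it is $C^1$ and gives equality in \eqref{dom}. So $u_+$ is a forward weak KAM solution.

Let $f$ and $u$ be two forward weak KAM solutions, and suppose that $f-u$ has a positive maximum at $x$. Take a curve $\gm$ from $x$ giving equality in \eqref{dom} for $f$. For small $t>0$ we have $f>u$ on $\gm([0,t])$, whence
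\[
(f-u)(\gm(t))-(f-u)(x)\ge\int_0^t\big[L(\gm,f(\gm),\dot\gm)-L(\gm,u(\gm),\dot\gm)\big]ds>0.
\]
This is impossible. So $f\le u$, and by symmetry $f=u$.\qed

\subsection{Proof of Main Proposition \ref{P3}}

The orbit of $v\in\VS$ is constant, so Main Proposition \ref{P1} gives
\begin{equation}\label{touch}
\min_M(v-u_+)=0\quad\text{and}\quad|v|\le K.
\end{equation}
Since $v=T_tv$, there are $t_n\to+\infty$ and $y_n$ with $v(x)=h_{y_n,v(y_n)}(x,t_n)$. We may assume $y_n\to\xi$. If $\xi\notin\I_v$, then $v(y_n)\ge u_+(y_n)+\eps$ for some $\eps>0$ and all large $n$. Hence
\[
v(x)\ge h_{y_n,u_+(y_n)+\eps}(x,t_n)\ge T_{t_n}(u_++\eps)(x)\to+\infty,
\]
a contradiction.\qed

\subsection{Proof of Items (1), (2) and (3)}

Assume (A). The orbit of $u_+$ is non-decreasing, and it is bounded by Main Proposition \ref{P1}(3). By Proposition \ref{sg}(iv), the uniform limit
\begin{equation}\label{um}
u_-:=\lim_{t\to+\infty}T_tu_+
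\end{equation}
belongs to $\VS$. Any $v\in\VS$ satisfies $v=T_tv\ge T_tu_+$ by \eqref{touch}, so $u_-$ is the least element.

By \eqref{touch} and Proposition \ref{cal}(i), $\VS$ is bounded in $W^{1,\infty}(M)$. It is closed in $C(M,\R)$ because the $T_t$ are continuous, so it is compact. Therefore $v\mapsto\int_Mv$ attains its maximum on $\VS$, and any maximizer is a maximal element.

It remains to show that $\VS\ne\emptyset$ implies (A). Let $g_a$ solve $H(x,a,Dg_a)=c(H^a)$. If $H(x,a,Df)=k$ has a continuous subsolution $f$, then $c(H^a)\le k$; if it has a continuous supersolution, then $c(H^a)\ge k$. This follows by comparing $f-kt$ with $g_a+\mathrm{const}-c(H^a)t$ through Proposition \ref{cp}. Taking $f=g_b$ gives $|c(H^a)-c(H^b)|\le\lambda|a-b|$. Taking $f=v\in\VS$ and using (H3) gives
\[
c(H^{\max v})\le0\le c(H^{\min v}).
\]
The intermediate value theorem yields (A).\qed

\subsection{Proof of Items (4) and (6)}

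The set $\I_v$ is closed, and it is non-empty by \eqref{touch}. As in \cite{WWY3}, $\liminf_{y\to\xi}$ means $\lim_{r\to0^+}\inf_{d(y,\xi)<r}$. By subinvariance, $\inf_{\tau>0}h_{y,v(y)}(x,\tau)\ge v(x)$ for every $y$, so $m(\cdot,x)\ge v(x)$. Equality holds at the points $y_n$ of Main Proposition \ref{P3}, so $m(\xi,x)=v(x)$ at their limit $\xi\in\I_v$. This proves Item (4).

Item (6)(i) follows from $u_+\le u_-\le v'\le v''$. For (ii), apply Main Proposition \ref{P3} to $v'$ and $x$. For large $n$ we have $y_n\in\mathcal O$, so
\[
v''(x)\le h_{y_n,v''(y_n)}(x,t_n)\le h_{y_n,v'(y_n)}(x,t_n)=v'(x).
\]
Applying (ii) in both directions gives (iii).\qed

\subsection{Proof of Item (5)}

For $x\in\I_v$, choose $\gm:[-1,1]\to M$ with $\gm(0)=x$, which is $v$-calibrated on $[-1,0]$ and $u_+$-calibrated on $[0,1]$. The second half exists by Subsection 3.2. By Proposition \ref{cal}(ii), each half is $C^1$, with speed bounded independently of $x$.

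Let $U$ be an open set whose closure lies in a coordinate chart; finitely many such sets cover $M$. There are $\tau\in(0,1]$ and $r>0$ such that, for all $x\in\I_v\cap U$, the curves
\[
\gm_q(s):=\gm(s)+(1-|s|/\tau)\,q,\qquad|s|\le\tau,\quad|q|\le r,
\]
stay in a fixed compact subset of the chart. Solve \eqref{ode} along $\gm_q$. Let $A(q)$ be the value at $s=0$ of the solution with $z(-\tau)=v(\gm(-\tau))$, and $B(q)$ that of the solution with $z(\tau)=u_+(\gm(\tau))$. Subinvariance of $v$ and $u_+$, together with \eqref{exp} and \eqref{touch}, gives
\[
B(q)\le u_+(x+q)\le v(x+q)\le A(q).
\]
Equality holds throughout at $q=0$, by calibration and because $x\in\I_v$.

The right side of \eqref{ode} is $C^2$ in $(z,q)$, and the arguments of $L$ stay in a fixed compact set. By differentiable dependence on parameters, $A$ and $B$ are $C^2$ with bounds independent of $x$. As $A-B$ has a minimum at $0$, we have $DA(0)=DB(0)=:p_x$. Hence there is a constant $C$ with
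\begin{equation}\label{quad}
|v(x+q)-v(x)-p_x\cdot q|\le C|q|^2\qquad(x\in\I_v\cap U,\ |q|\le r).
\end{equation}
So $Dv(x)=p_x$. Let $x,x'\in\I_v\cap U$ with $0<\rho:=|x-x'|\le r/2$, and let $|q|=\rho$. Use \eqref{quad} to expand $v(x'+q)$ and $v(x')$ at $x$, and $v(x'+q)$ at $x'$. This gives $|(p_x-p_{x'})\cdot q|\le6C\rho^2$, and therefore $|p_x-p_{x'}|\le6C|x-x'|$. Thus $Dv$ is locally Lipschitz, hence Lipschitz, on the compact set $\I_v$.\qed

\section{Proof of Main Result \ref{R2}}

\subsection{Proof of Items (1) and (2-1)}

Conditions (a) and (b) together say that $\mu=0$, and $w$ is bounded on $M\times[0,1]$ by continuity. So Item (1) is contained in Main Propositions \ref{P1} and \ref{P2}. If $u_+\le\varphi\le u_-$, then $T_tu_+\le T_t\varphi\le u_-$, and Item (2-1) follows from \eqref{um}.\qed

\subsection{Proof of Items (2-2)$'$ and (2-3)$'$}

The orbit of $\varphi$ is bounded. By Proposition \ref{env} applied to this orbit, $\psi:=\inf_{s\ge0}T_s\varphi$ is continuous, and $T_t\psi=\inf_{s\ge t}T_s\varphi$. By Proposition \ref{sg}(iv), $T_t\psi$ converges uniformly and its limit, $\liminf_{t\to+\infty}T_t\varphi$, belongs to $\VS$. In Item (2-2)$'$ the limit can only be $v^*$. In Item (2-3)$'$ it is $\ge v^*$, hence equal to $v^*$ by maximality.

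Suppose in addition that $\varphi=u_+$ on $\I_{v^*}$, and set
\[
\chi_t(x):=\min_{\xi\in\I_{v^*}}h_{\xi,v^*(\xi)}(x,t),\qquad t>0.
\]
Then $\chi_t\ge v^*$ and $T_t\psi\le T_t\varphi\le\chi_t$. Concatenation of curves gives $T_s\chi_t=\chi_{t+s}$.

We claim that $\chi_{t+s}\le\chi_t$. Each $\xi\in\I_{v^*}$ is the end of a $v^*$-calibrated curve $\gm$ of duration $s$. Its starting point $\xi'$ lies in $\I_{v^*}$, because
\[
u_+(\xi)\le Z_\gm(u_+(\xi'))\le Z_\gm(v^*(\xi'))=v^*(\xi)=u_+(\xi).
\]
Placing $\gm$ in front of any curve that starts at $\xi$ shows $h_{\xi',v^*(\xi')}(x,t+s)\le h_{\xi,v^*(\xi)}(x,t)$, which proves the claim.

By Proposition \ref{sg}(iv), $\chi_t$ converges uniformly to an element of $\VS$ that is $\ge v^*$. In both items $v^*$ is maximal, so this element is $v^*$. Hence $T_t\varphi$ lies between two families that converge uniformly to $v^*$.\qed

\subsection{Proof of Example \ref{ex}}

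Conditions (H1)--(H3) are clear, and $0\in\VS$, so (A) holds. Here $L=u+\frac12(\dot x-1)^2$. The curves $s\mapsto x+s$ show that $0$ is a forward weak KAM solution, so $u_+=0$.

By \eqref{touch}, any $v\in\VS$ is non-negative and vanishes at some $x_0$. It is Lipschitz, with $v'=v-\frac12(v')^2\le v$ almost everywhere. Gronwall's inequality on $[x_0,x_0+1]$ gives $v=0$. Thus $\VS=\{0\}$.

Each function $\frac12(x-t-k)^2$, $k\in\mathbb Z$, is a classical solution of
\[
w_t-w+w_x+\tfrac12w_x^2=0.
\]
Their minimum is $w(x,t)=\varphi(x-t)$. It is locally a minimum of finitely many solutions, so it is a viscosity supersolution. It is a subsolution because the equation is convex in $(w_t,w_x)$. The hypotheses of Items (2-2) and (2-3) of \cite{WWY3} hold with $v^*=0$, yet at every point $\liminf w=0$ and $\limsup w=\frac18$.\qed

\end{document}
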